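\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Report}{\textsf{Report}}
\newcommand{\Update}{\textsf{Update}}

\title{Sliding Window String Indexing by Periodic Rebuilding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{streaming sliding window string indexing problem}, a text arrives character by character, interrupted by patterns that arrive in the same way. For each pattern we must list its occurrences among the last $w$ characters of the text, either at once or within a delay of $\delta$ characters. Bille, Fischer, G{\o}rtz, Pedersen, and Stordalen proved that this can be done in $O(w+\delta)$ space and $O(\log\frac{w}{\delta+1})$ time per character with high probability, plus constant time per occurrence.

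We give a short proof of their theorem for all $w$, all $\delta$, and all integer alphabets. It rests on one observation: if pattern characters are counted as well as text characters, an occurrence that starts $D$ positions from the end of the text has been complete for at least $D$ arrivals. It can therefore be found in a suffix tree that is $D$ arrivals out of date, and it suffices to rebuild one static suffix tree periodically for each scale of $D$. The trees never interact, and the same routine handles the delay.
\end{abstract}

\section{Introduction}
A \emph{string index} stores a text so that the occurrences of a query pattern can be listed quickly. In the \emph{streaming sliding window string indexing (SSWSI) problem}, both the text and the patterns are streams, only the last $w$ text characters are to be searched, and each single character must be processed quickly. In the \emph{timely} variant a query is answered as soon as its pattern ends. In the \emph{delayed} variant the answer may wait for $\delta$ further characters.

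Sliding window suffix trees~\cite{FG1989,BJ2018} give only amortized bounds for this problem. Bille, Fischer, G{\o}rtz, Pedersen, and Stordalen~\cite{BFGPS2023} introduced it in the form above and achieved $O(\log\frac{w}{\delta+1})$ time per character with high probability. They cut the window into segments and merge the suffix trees of the segments in the background. Occurrences that cross a cut are found with additional boundary trees and with trees grown during the query. For the delayed variant they treat long and short patterns by different algorithms and then combine the two. A separate alphabet reduction gives the probability bound.

Later work obtains better times with heavier tools. Bille, Gawrychowski, G{\o}rtz, and Tarnow~\cite{BGGT2024} reduce the timely variant to maintaining a suffix tree under prepending of characters. With known structures for that task they get $O(\log\log w+\log\log\sigma)$ time with high probability, where $\sigma$ is the alphabet size. Kucherov and Nekrich~\cite{KN2026} recently indexed a growing text in constant time per character with high probability, using a new representation of the suffix tree by centroid paths. Their theorem concerns the whole text and patterns that are given in full. A proof of the trade-off of~\cite{BFGPS2023} along these lines would have to include such a dynamic index.

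We prove the full trade-off with static suffix trees only. The time bound is that of~\cite{BFGPS2023}; our contribution is the proof. It has no merging, no boundary trees, no case distinction on the pattern length, and no alphabet reduction. It cites three standard tools, all of which~\cite{BFGPS2023} also needs: linear-time suffix tree construction, range maximum queries, and a real-time dictionary.

\subsection{Setup and Results}
Fix integers $w\ge1$ and $\delta\ge0$, and let $S$ be a stream over an integer alphabet. The \emph{$(w,\delta)$-SSWSI problem} has two operations.
\begin{itemize}
\item $\Update()$: receive one more character of $S$.
\item $\Report(P)$: receive a nonempty pattern $P$ and list the starting positions of its occurrences within the last $w$ characters of $S$ received before $P$.
\end{itemize}
A pattern is received character by character, with no other input in between, and its length is revealed only by its last character. For $\delta=0$ the answer is due while that character is processed. For $\delta\ge1$ it is due before $\delta$ more characters, of text or of patterns, have arrived. Time spent on output does not count towards the delay.

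We use a word RAM in which a word holds a character, a position in the input, or an address. Inside $O(\cdot)$, $\log z$ stands for $\max\{1,\log_2 z\}$.

\begin{theorem}[Bille et al.~\cite{BFGPS2023}]\label{thm:main}
For all $w\ge1$ and $\delta\ge0$ and every constant $d$, the $(w,\delta)$-SSWSI problem has a solution in $O(w)\subseteq O(w+\delta)$ space in which each character of an $\Update$ or a $\Report$ takes $O(\log\frac{w}{\delta+1})$ time with probability at least $1-w^{-d}$. Each reported occurrence costs a further $O(1)$ time in the worst case.
\end{theorem}

\subsection{Techniques}
We classify occurrences by how far their \emph{first} character is from the end of the text, and we run one clock that advances on every character of either stream. An occurrence at distance between $h/2$ and $h$ is then more than $h/2$ clock ticks old when the query ends, whatever the length of the pattern. So about every $h/4$ ticks we launch a \emph{worker} that builds the suffix tree of the last $2h$ text characters and replays the recent patterns in it. At constant speed it catches up with the input while its tree is still recent enough. We do this independently for $h=w,w/2,w/4,\ldots$. Once $h\le\delta$, we can afford to let a worker answer the queries that came just \emph{before} its launch, which takes care of all remaining distances at once.

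Several ingredients are borrowed. Suffix trees of geometrically growing sizes, batching of delayed queries, and one padded dictionary for all tree edges come from~\cite{BFGPS2023}. That paper also uses the characters of a pattern to pay for indexing the newest text, an idea that goes back to real-time indexing~\cite{Kosaraju1994}. Rebuilding in the background and then catching up is global rebuilding~\cite{Overmars1983}. Grouping work into geometric classes by its deadline is familiar from offline-to-online reductions~\cite{FS1974,CEPP2011}. Listing by repeated range maximum queries appears in~\cite{Muthukrishnan2002,BFGPS2023}, and splitting a two-sided range at a fixed point is folklore.

\subsection{Outline}
Section~\ref{sec:prelim} describes the static index. Sections~\ref{sec:timely} and~\ref{sec:delayed} solve the timely and the delayed variant deterministically, charging unit cost for dictionary operations. Section~\ref{sec:whp} supplies the dictionary and completes the proof of Theorem~\ref{thm:main}.

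\section{Preliminaries}\label{sec:prelim}
We write $(x,y]$ for $\{x+1,\ldots,y\}$ and $S(x,y]$ for the substring at these positions, leaving out any that are not positive. Occurrences are named by their starting positions in $S$.

A \emph{step} is a RAM instruction or a lookup, insertion, or deletion in one global dictionary. Space includes the keys stored in this dictionary. We use the following two results.

\paragraph{Suffix Trees} The suffix tree of a string of length $\ell$ has $O(\ell+1)$ nodes. McCreight's algorithm~\cite{McCreight1976} builds it with $O(\ell+1)$ instructions and operations that find, add, or redirect the edge leaving a given node with a given first character. We store each edge in the dictionary under the key (address of parent, first character), so this is $O(\ell+1)$ steps over any alphabet. We never need the children of a node in sorted order.

\paragraph{Range Maxima} An array can be preprocessed in deterministic linear time and space so that the position of a maximum, or of a minimum, of any subarray is found in constant time~\cite{GBT1984}.

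\medskip
Together they let us report the occurrences in any interval around a fixed position.

\begin{lemma}\label{lem:index}
Given a substring $X=S(u,v]$ and an integer $c$, called the \emph{pivot}, we can build, and later delete, an index of size $O(|X|+1)$ in $O(|X|+1)$ steps. The index reads a pattern $P$ from left to right in $O(1)$ steps per character. Then, given any $x\le c\le y$, it lists the occurrences of $P$ inside $X$ that start in $(x,y]$. Listing takes $O(1)$ time plus $O(1)$ time per occurrence and does not use the dictionary.
\end{lemma}
\begin{proof}
Build the suffix tree of $X$. Write the starting positions of its leaves into an array $L$ in depth-first order, and store at each node the range of $L$ below it. Walking down the tree along $P$ takes $O(1)$ steps per character and yields the range $[\alpha,\beta]$ of $L$, possibly empty, that holds the occurrences of $P$ inside $X$.

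Let $L^-$ be $L$ with the entries greater than $c$ replaced by $-\infty$, and let $L^+$ be $L$ with the other entries replaced by $+\infty$. Preprocess $L^-$ for maxima and $L^+$ for minima. Since $x\le c\le y$, we want exactly the entries of $L^-[\alpha,\beta]$ that exceed $x$ and the entries of $L^+[\alpha,\beta]$ that are at most $y$. For the former, keep a stack of ranges whose maximum exceeds $x$, starting with $[\alpha,\beta]$ if it qualifies. Repeatedly pop a range, output its maximum, and push whichever of the two remaining parts qualify. The latter are symmetric. To delete the index, remove the key of each edge.
\end{proof}

\section{The Timely SSWSI Problem}\label{sec:timely}
\emph{Tick} $t$ consists of the arrival and processing of the $t$th input character, counting both streams. Let $n_t$ be the number of text characters in the first $t$ ticks, with $n_t=0$ for $t\le0$. Then
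\begin{equation}\label{eq:slow}
0\le n_{t'}-n_t\le t'-t\qquad\text{whenever } t\le t'.
\end{equation}
Throughout, $P$ is a pattern of length $m$ whose last character arrives in tick $q$. The \emph{distance} of an occurrence $i$ of $P$ inside $S(0,n_q]$ is $D=n_q-i+1$. Note that $D\ge m$, and that the query asks for the occurrences with $D\le w$. The following observation drives the construction.

\begin{lemma}\label{lem:age}
An occurrence at distance $D$ lies inside $S(0,n_{q-D}]$.
\end{lemma}
\begin{proof}
Its last character is followed by $D-m$ text characters and then by the $m$ characters of $P$, all of which arrive by tick $q$. So it arrived no later than tick $q-D$.
\end{proof}

\subsection{Data Structure}
One cyclic array holds the last $4w$ text characters. A second, the \emph{log}, describes the last $4w$ ticks. Its entry for tick $t$ holds the character, its stream, the number $n_t$, and whether the character begins or ends a pattern.

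Let $h_j=\lfloor w/2^j\rfloor$, so that $h_{j+1}=\lfloor h_j/2\rfloor$. The nonempty intervals $(h_{j+1},h_j]$ partition the distances $(0,w]$ into $O(\log w)$ \emph{bands}. We treat each band on its own. Fix one, and write
\[
h=h_j,\qquad g=\lfloor h/2\rfloor,\qquad b=\lfloor h/4\rfloor .
\]
The band is $(g,h]$, and $2b\le g\le h-g$. In every tick $t\ge1$ divisible by $b+1$ we launch a \emph{worker} with the following program.
\begin{enumerate}
\item Build the index of Lemma~\ref{lem:index} for $X=S(n_t-2h,\,n_t]$ with pivot $c=n_t-g$.
\item Read the log entries of the positive ticks in $(t-2h,\,t+2b]$ in order, waiting for any that has not yet arrived. Feed each pattern that begins in this range to the index. If such a pattern ends in a tick $q\in[t+b,\,t+2b]$, report its occurrences inside $X$ that start in $(n_q-h,\,n_q-g]$.
\item Delete the index.
\end{enumerate}

\subsection{Queries}
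\begin{lemma}\label{lem:correct}
For each query, the workers of the band $(g,h]$ report exactly the occurrences whose distance is in $(g,h]$, each of them once.
\end{lemma}
\begin{proof}
Only one worker can report for the query, namely that of the unique multiple $t$ of $b+1$ in $[q-2b,\,q-b]$. By~\eqref{eq:slow} we have $0\le n_q-n_t\le 2b\le h-g$, and hence $n_q-h\le c\le n_q-g$. So Lemma~\ref{lem:index} applies. Everything reported ends by position $n_t\le n_q$ and starts in $(n_q-h,\,n_q-g]$, so it is an occurrence with distance in $(g,h]$.

Conversely, take an occurrence at distance $D\in(g,h]$. Since $q-t\le2b\le g<D$, Lemma~\ref{lem:age} shows that it ends by position $n_t$. In particular $t\ge1$, so the worker exists. The occurrence starts after $n_q-h\ge n_t-h$, so it lies inside $X$. Finally, $m\le D\le h$, so the pattern begins after tick $q-h\ge t-h$ and the worker reads all of it. The occurrence is therefore reported.
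\end{proof}

\subsection{Updates}
Text and pattern characters are processed alike. In each tick we update the two arrays, launch the workers that are due, and let every live worker run for $C$ steps, or until it waits or terminates. Here $C$ is a constant chosen below. The $O(1)$ time for each reported occurrence is not counted among these steps, since it is charged to the output.

\begin{lemma}\label{lem:schedule}
For a suitable constant $C$, the worker launched in tick $t$ processes the log entry of each tick $q\in[t+b,\,t+2b]$ during tick $q$, and it terminates by tick $t+3b+1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:index} there is a constant $K$ such that one log entry costs at most $K$ steps and the whole program costs at most $Kh$ steps. Let $C=4K$, so that $C(b+1)>Kh$. Then in one of the $b+1$ ticks $t,\ldots,t+b$ the worker does not use up its allowance, which means that it has caught up with the input. Each later tick adds one log entry, and $K\le C$, so it stays caught up until tick $t+2b$. Another $b+1$ ticks suffice for the deletion.
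\end{proof}

Thus every query is answered in the tick in which it ends. A worker never looks back more than $2h+3b+1\le4w$ entries in either array, so its input is still there. At most three workers per band are alive at a time, and they take turns in three fixed memory areas of $O(h)$ words. Since $\sum_j h_j\le2w$, we have proved the following.

\begin{theorem}\label{thm:timely}
The $(w,0)$-SSWSI problem has a deterministic solution with $O(w)$ space, $O(\log w)$ steps per tick, and $O(1)$ further time per reported occurrence.
\end{theorem}

\section{The Delayed SSWSI Problem}\label{sec:delayed}
Let $\delta\ge1$, and let $k\ge0$ be the least index with $h_k\le\delta$. Then $h_k\ge1$. Since $h_j\le\delta$ is equivalent to $2^j>w/(\delta+1)$, we have $k+1=O(\log\frac{w}{\delta+1})$. We keep the $k$ bands with $j<k$ unchanged. They report the occurrences with distance in $(h_k,w]$ without any delay.

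For the distances in $(0,h_k]$, put $h=h_k$ and define $g$ and $b$ as before. In every tick $t\ge1$ divisible by $b+1$ we launch a \emph{late worker}. Its program is the one above with the second item replaced by
\begin{enumerate}
\item[$2'$.] Read the log entries of the positive ticks in $(t-2h,\,t]$ in order. Feed each pattern that begins in this range to the index. If such a pattern ends in a tick $q\in[t-b,\,t]$, list its occurrences inside $X$ that start in $(n_q-h,\,n_q]$. Discard those that end after position $n_q$, and report the rest as answers to query $q$.
\end{enumerate}

\begin{lemma}\label{lem:late}
For each query, the late workers report exactly the occurrences whose distance is in $(0,h]$, each of them once. With a suitable constant $C$ they do so before tick $q+\delta$, and at most one of them is alive at a time.
\end{lemma}
\begin{proof}
The query belongs to the unique multiple $t$ of $b+1$ in $[q,\,q+b]$. By~\eqref{eq:slow} we have $0\le n_t-n_q\le b\le g$, so $n_q-h\le c\le n_q$ and Lemma~\ref{lem:index} applies. Everything reported is an occurrence with distance in $(0,h]$. Conversely, such an occurrence ends by position $n_q\le n_t$ and starts after $n_q-h\ge n_t-2h$, so it lies inside $X$. It also forces $m\le h$, so the pattern begins after tick $q-h\ge t-2h$. The occurrence is therefore reported.

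A discarded occurrence starts in $(n_q-m+1,\,n_q]$, so a pattern of length $m$ causes fewer than $m$ discards. The patterns read by one worker have total length at most $2h$. Its whole program, discards included, thus costs at most $K'h$ steps for a constant $K'$. It never waits, so for $C\ge4K'$ it terminates by tick $t+b$, before the next launch. Finally, $t+b\le q+2b\le q+h/2<q+\delta$.
\end{proof}

At most $3k+1$ workers are now alive at a time, and the space bound is unchanged.

\begin{theorem}\label{thm:delayed}
For $\delta\ge1$, the $(w,\delta)$-SSWSI problem has a deterministic solution with $O(w)$ space, $O(\log\frac{w}{\delta+1})$ steps per tick, and $O(1)$ further time per reported occurrence.
\end{theorem}

\section{Obtaining High Probability}\label{sec:whp}
It remains to turn steps into time. We use the dictionary of Dietzfelbinger and Meyer auf der Heide~\cite{DH1990} in the following form. For every constant $e$ and capacity $N$, it stores up to $N$ keys of $O(1)$ words, each with a pointer, in $O(N)$ space. Its answers are always correct. In any sequence of operations that does not depend on its random choices, each operation takes $O(1)$ time with probability at least $1-N^{-e}$. (The bound in~\cite{DH1990} is in terms of the number of keys present. As in~\cite{BFGPS2023}, we initialize the dictionary with $N$ dummy keys that are never removed.)

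\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the solution of Theorem~\ref{thm:timely} or Theorem~\ref{thm:delayed}. Choose $N=O(w)$ to be at least $w$, at least the number of keys stored at any time, and at least the number of steps in a tick. Let $e=d+1$. Workers are scheduled by counting steps, not elapsed time, so the sequence of dictionary operations is determined by the input alone. By a union bound, all dictionary operations of a given tick take constant time with probability at least $1-N\cdot N^{-(d+1)}\ge1-w^{-d}$. In that case the tick takes $O(\log\frac{w}{\delta+1})$ time. Listing does not use the dictionary, so the cost per reported occurrence is worst-case.
\end{proof}

\section{Conclusion and Future Work}
The trade-off of~\cite{BFGPS2023} follows from periodically rebuilding independent static suffix trees, once both streams share a clock and occurrences are classified by where they start. Randomness enters only through the dictionary and affects only the running time.

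Two questions remain. First, can the faster timely bound of~\cite{BGGT2024}, or even constant time, be reached with static indexes alone? Second, Lemma~\ref{lem:age} needs the text to pause while a pattern arrives. The variant in which the two streams interleave, posed in~\cite{BFGPS2023}, is therefore not covered by our argument.

\end{document}
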